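\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bdy}{\partial}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Tup}{\mathrm{Tup}}

\title[A short proof of critical numerosity]{A short proof of critical numerosity\\ for chain activation and transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chain activation and transport (CAT) is a model of collective motion in which an $n$-element subset of $\Z^d$ relocates $m$ of its elements with each step. Calvert proved that, when $d \geq 3$ and the interaction exponent exceeds two, the diameter of the set tends to infinity with probability zero if $n < 2m+2$, and with probability one if $n \geq 2m+2$.

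This paper gives a short proof of that theorem, for all of the same parameters and initial sets. Below $2m+2$, the diameter collapses because any two subsets of $m+1$ elements must meet. From $2m+2$ on, it grows because the expected number of interactions between distant clusters, summed over all time, is small. The only random walk estimate we need is that simple random walk occupies a given site at time $t$ with probability $O(t^{-d/2})$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Can one additional individual change what a collective does, when none of its members knows how many of them there are? Experiments on ant colonies, among other systems, indicate that some behaviors appear only in groups that are numerous enough \cite{beekman2001,calvert2025}. Calvert \cite{calvert2023} calls $n_c$ a {\em critical numerosity} for an event if the event has probability zero from every initial state with fewer than $n_c$ individuals, and probability one from every other initial state. He introduced a Markov chain called {\em chain activation and transport} (CAT) and proved that the divergence of its diameter has a critical numerosity. The purpose of this paper is to prove his theorem more simply.

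To our knowledge, the proof in \cite{calvert2023} is the only earlier one. Like its predecessor for harmonic activation and transport \cite{calvert2021}, it spends most of its effort on growth. It first forms well separated clusters, with a probability that is uniform in the initial set. It then extracts a random walk from each pair of clusters at renewal times, and it follows these walks through a sequence of scales. This yields pathwise bounds on the clusters' separation and diameters, under which CAT can be compared to a system of non-interacting clusters.

We keep Calvert's picture of separating clusters, along with his non-interacting system, but we replace the renewal times, hitting estimates, and multiscale analysis with one first moment bound. We also show that no uniformity in the initial set is needed, which reduces cluster formation to the repetition of a single move. Lastly, we obtain collapse from the pigeonhole principle. No result of \cite{calvert2023} is assumed, and we identify borrowed ideas where they appear.

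\subsection{Notation}
The norm $\|\cdot\|$, the distance $\dist$, and the diameter $\diam$ are Euclidean, and $e_1 = (1,0,\dots,0)$. Two sites of $\Z^d$ are neighbors if they are at distance one, and connectedness refers to this relation. The boundary $\bdy A$ consists of the sites outside of $A$ that have a neighbor in $A$. We write $A \subset_n \Z^d$ if $A \subset \Z^d$ has $n$ elements. Subscripts on $\P$ and $\E$ indicate the initial state.

\subsection{Chain activation and transport}
Fix integers $d, m \geq 1$ and a real number $\beta$, and set
\[
\phi(u,v) := \max\{\|u-v\|,1\}^{-\beta}.
\]
A {\em configuration} is a set $C \subset_n \Z^d$ with $n \geq m+1$. A step of CAT from $C$ selects sites $x_1, \dots, x_{2m}$ in turn. Each of the first $m$ is removed from the set ({\em activation}), and each of the last $m$ is added to it ({\em transport}). Let $C^{(l)}$ be the set after $l$ of these substeps. The site $x_1$ is uniform in $C$. For $1 \leq l < 2m$, the {\em admissible} sites are those of $C^{(l)}$ if $l<m$ and those of $\bdy C^{(l)}$ if $l \geq m$, and $x_{l+1}$ is drawn from them with probability proportional to $\phi(x_l,\cdot)$. The step ends at $C^{(2m)}$. We denote the resulting Markov chain by $(\C_t)_{t \geq 0}$.

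We will use three immediate consequences of this definition.
\begin{enumerate}
\item[1.] Each substep has between $1$ and $2dn$ admissible sites, all of which have positive probability.
\item[2.] Each added site neighbors an occupied one, so
\begin{equation}\label{linear}
\diam(\C_{t+1}) \leq \diam(\C_t) + m \quad \text{and} \quad \dist(x,\C_t) \leq m \,\,\text{ for all $x \in \C_{t+1}$}.
\end{equation}
\item[3.] The dynamics commutes with translations. Hence the {\em shape} of $\C_t$, meaning its class modulo translation, is a Markov chain on a countable set.
\end{enumerate}

\subsection{Statement of the main results}
From here on, $d \geq 3$, $\beta > 2$, and $n > m \geq 1$. The following is Theorem~1.1 of \cite{calvert2023}.

\begin{theorem}[Critical numerosity]\label{main}
For every $C \subset_n \Z^d$,
\[
\P_C \big( \diam(\C_t) \to \infty \big) =
\begin{cases}
0 & n < 2m+2,\\
1 & n \geq 2m+2.
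\end{cases}
\]
\end{theorem}

We deduce it from two results, one for each side of the threshold.

\begin{theorem}[Diameter collapse]\label{collapse}
If $n < 2m+2$, then $\sup_{t \geq 0} \E_C [\diam(\C_t)^a] < \infty$ for every $C \subset_n \Z^d$ and $a > 0$.
\end{theorem}

\begin{theorem}[Diameter growth]\label{growth}
If $n \geq 2m+2$, then $\P_C(\diam(\C_t) \to \infty) > 0$ for every $C \subset_n \Z^d$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
If $n < 2m+2$, then Theorem~\ref{collapse} and Fatou's lemma show that $\liminf_t \diam(\C_t)$ is a.s.\ finite. If $n \geq 2m+2$, then, by Theorem~\ref{growth}, the chain started from any shape has a positive probability of returning to it only finitely often. Every shape is therefore transient, so, whatever the initial state, each shape is a.s.\ visited finitely often. Since only finitely many $n$-element shapes have a diameter below a given bound, $\diam(\C_t) \to \infty$ a.s.
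\end{proof}

The longer argument of \cite{calvert2023} has further outputs, which are stated there as separate theorems: a uniform bound for cluster formation, a rate of diameter growth, and a description of the recurrent shapes. Our proof of Theorem~\ref{main} bypasses them, and we do not reprove them.

\subsection{Organization}
Section~\ref{sec prelim} records two facts that do not involve CAT, and Section~\ref{sec ideas} turns our two main ideas into lemmas. Section~\ref{sec collapse} uses the first to prove Theorem~\ref{collapse}. Section~\ref{sec growth} uses the second to prove Theorem~\ref{growth}, apart from a deterministic construction that appears in Section~\ref{sec formation}.

\section{Preliminaries}\label{sec prelim}

Let $(S_j)_{j \geq 0}$ be simple random walk on $\Z^d$, started at the origin. We use the classical bound
\begin{equation}\label{srw}
\sup_{y \in \Z^d} \P(S_j = y) \leq c_d (1+j)^{-d/2},
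\end{equation}
where $c_d$ depends only on $d$ (see, e.g., \cite[Chapter 2]{lawler2010}). The assumptions $d \geq 3$ and $\beta > 2$ enter the proof through the next lemma.

\begin{lemma}\label{h sum}
The sequence $h(j) := \sup_{x \in \Z^d} \E\, \phi(x,S_j)$ is summable.
\end{lemma}

\begin{proof}
Choose $q$ with $\max\{1, d/\beta\} < q < d/2$. By Jensen's inequality and \eqref{srw},
\[
h(j)^q \leq \sup_{x \in \Z^d} \E \big[ \phi(x,S_j)^q \big] \leq c_d (1+j)^{-d/2} \sum_{y \in \Z^d} \phi(0,y)^q.
\]
The last sum is finite because $\beta q > d$. Hence $h$ is summable, as $d/(2q) > 1$.
\end{proof}

Next, let $N_t$ count the successes among the first $t$ of a sequence of independent trials, each with success probability $\theta > 0$. The process $(N_t)_{t \geq 0}$ spends a geometric time with mean $1/\theta$ at each nonnegative integer. Consequently, every nonnegative function $f$ satisfies
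\begin{equation}\label{thinning}
\sum_{t \geq 0} \E f(N_t) = \frac{1}{\theta} \sum_{j \geq 0} f(j).
\end{equation}

\section{Proof ideas}\label{sec ideas}

\subsection{Idea \#1: Consecutive steps share an element}

Call a step {\em greedy} if, for every $1 \leq l < 2m$, no admissible site is closer to $x_l$ than $x_{l+1}$ is. In any step, $x_{m+1}$ has a neighbor $z \in C^{(m)}$. We fix one and call $\{z, x_{m+1}, \dots, x_{2m}\}$ the {\em block} of the step. The block consists of $m+1$ elements of the new configuration. When $n < 2m+2$, this is a majority of the elements, and the next step cannot avoid it.

\begin{lemma}\label{blocks}
Let $n < 2m+2$. The block of a greedy step has a diameter of at most $mn$, and the distance between the blocks of two consecutive greedy steps is at most $2^n n^2$.
\end{lemma}

\begin{proof}
If $w \in C^{(l)}$, then some site that is admissible for $x_{l+1}$ lies within distance $n$ of $w$. Indeed, take $w$ itself if $l < m$, and the first vacant site among $w+e_1, w+2e_1, \dots$ otherwise. A greedy step therefore satisfies
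\begin{equation}\label{greedy}
\|x_{l+1} - x_l\| \leq \|x_l - w\| + n \quad \text{for all $1 \leq l < 2m$ and $w \in C^{(l)}$}.
\end{equation}
When $l > m$, we can take $w = x_l$. This bounds the diameter of the block by $1 + (m-1)n \leq mn$.

Now let $B$ be the block of one greedy step, and let $x_1, \dots, x_{2m}$ and $z$ refer to the next. The sets $B$ and $\{x_1, \dots, x_m, z\}$ each consist of $m+1$ elements of the configuration between these steps, so they meet. As $z$ neighbors $x_{m+1}$, there is an $i \leq m+1$ with $\dist(x_i,B) \leq 1$. Since $|B| > m$, there is also a $w \in B$ that is not activated, and $\|x_i - w\| \leq mn+1$. By \eqref{greedy} and the triangle inequality,
\[
\|x_{l+1} - w\| + n \leq 2 \big( \|x_l - w\| + n \big) \quad \text{for $1 \leq l \leq m$}.
\]
Iterating from $l = i$ gives $\|x_{m+1} - w\| \leq 2^m (mn+1+n) \leq 2^n n^2$. This suffices, because $x_{m+1}$ belongs to the second block.
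\end{proof}

\subsection{Idea \#2: The smallest clusters contain simple random walks}

Let $\K$ be the collection of connected, $(m+1)$-element subsets of $\Z^d$. CAT never leaves $\K$, because activation spares a single element and transport grows a connected set from it. Define
\[
g(t) := \sup_{A \in \K, \, x \in \Z^d} \E_A \Big[ \sum_{y \in \C_t} \phi(x,y) \Big].
\]
We bound $g$ by splitting a simple random walk off of the transition matrix. This is a version of the Bernoulli part method from the theory of local limit theorems \cite{mcdonald1979,davis1995}. See \cite{szewczak2022} for its history and \cite{chiclana2022} for a related decomposition in a Markov chain setting.

\begin{lemma}\label{g sum}
The sequence $g(t)$ is summable.
\end{lemma}

\begin{proof}
Let $P$ be the transition matrix of CAT on $\K$. If $A, B \in \K$ share a site $z$, then $P(A,B) > 0$, since we can activate $A \setminus \{z\}$ and then grow $B$ from $z$. For $z \in A$ and a unit vector $v \in \Z^d$, the segment $\{z, z+v, \dots, z+mv\}$ meets both $A$ and $A+v$, so $P^2(A,A+v) > 0$. There are finitely many shapes in $\K$, so these probabilities are all at least $\theta/(2d)$, for some $\theta \in (0,1)$. We can therefore write
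\[
P^2 = \theta W + (1-\theta) Q,
\]
where $W$ translates a set by a uniformly random unit vector of $\Z^d$, and $Q$ is a translation invariant stochastic matrix. These matrices commute:
\[
QW(A,B) = \frac{1}{2d} \sum_v Q(A,B-v) = \frac{1}{2d} \sum_v Q(A+v,B) = WQ(A,B).
\]
By the binomial theorem, $P^{2t} = \E [Q^{t-N_t} W^{N_t}]$, with $N_t$ as in \eqref{thinning}.

Fix $x \in \Z^d$ and set $F(A) = \sum_{y \in A} \phi(x,y)$. For every $A \in \K$,
\[
W^j F(A) = \sum_{y \in A} \E\, \phi(x,y+S_j) \leq (m+1) h(j).
\]
A stochastic matrix cannot increase the supremum of a function, so $g(2t+1) \leq g(2t) \leq (m+1) \E h(N_t)$. This bound is summable by \eqref{thinning} and Lemma~\ref{h sum}.
\end{proof}

\section{Diameter collapse}\label{sec collapse}

As in \cite[Section 3.1]{calvert2023}, we exploit the fact that prescribing $x_1$ costs only a factor of $1/n$, however spread out the configuration is.

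\begin{proof}[Proof of Theorem~\ref{collapse}]
Enumerate $C = \{v_1, \dots, v_n\}$ and fix a sequence of $n$ greedy steps from $C$, the $i$th of which begins at $v_i$ if this site is then occupied, and anywhere otherwise. A closest admissible site has the greatest weight, hence a probability of at least $(2dn)^{-1}$. CAT therefore follows this sequence with a probability of at least $p := (2dn)^{-2mn}$. When it does, every site of $C$ is vacated at some point, so every site of $\C_n$ was filled by transport and lies in one of the $n$ blocks. By Lemma~\ref{blocks}, the union of the blocks has a diameter of at most $n(mn + 2^n n^2) \leq 2^{n+1} n^3$. Thus
\begin{equation}\label{reset}
\P_C \big( \diam(\C_n) \leq 2^{n+1} n^3 \big) \geq p \quad \text{for every $C \subset_n \Z^d$}.
\end{equation}

Now fix $C$, set $R = \max\{2^{n+1} n^3, \diam(C)\}$, and let $u_j = \sup_t \P_C(\diam(\C_t) > R + jmn)$ for $j \geq 0$. If $\diam(\C_t) > R + (j+1)mn$, then \eqref{linear} forces $t > n$ and $\diam(\C_{t-n}) > R + jmn$. The Markov property at time $t-n$ and \eqref{reset} give $u_{j+1} \leq (1-p) u_j$. Hence $u_j \leq (1-p)^j$, and every moment of $\diam(\C_t)$ is bounded in $t$.
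\end{proof}

\section{Diameter growth}\label{sec growth}

\subsection{Proof of Theorem~\ref{growth}}

For the rest of the paper, $n \geq 2m+2$. Write
\[
n = n_0 + k(m+1), \quad \text{where} \quad k \geq 1 \quad \text{and} \quad m+1 \leq n_0 \leq 2m+1.
\]
Let $\Tup$ be the collection of tuples $U = (U^0, \dots, U^k)$ with $U^0 \subset_{n_0} \Z^d$ and $U^1, \dots, U^k \in \K$. We call the entries {\em clusters}, and we allow them to overlap. These sizes are chosen so that Theorem~\ref{collapse} applies to $U^0$, while Lemma~\ref{g sum} applies to at least one cluster of every pair. Define
\[
\sep(U) := \min_{i<j} \dist(U^i,U^j) \quad \text{and} \quad \Phi(U) := \left( \frac{\diam(U^0)}{\max\{\sep(U),1\}} \right)^{\beta}.
\]

We compare CAT to the chain $\D_t = (\D_t^0, \dots, \D_t^k)$ on $\Tup$ that Calvert named {\em CopyCAT} \cite[Section 3.2]{calvert2023}. Let $J_0, J_1, \dots$ be i.i.d.\ with $\P(J_t = i) = |\D_0^i|/n$. At time $t$, cluster $J_t$ takes a step of CAT as if it were alone in $\Z^d$, and the other clusters stay put.

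We need three propositions. The first says that $\Phi$ bounds the rate at which the two dynamics disagree.

\begin{proposition}[Coupling]\label{coupling}
Let $c = 4dmn(6m)^\beta$. If $U \in \Tup$ has disjoint clusters, then CopyCAT from $U$ and CAT from $\cup_i U^i$ can be coupled so that
\[
\P \big( \C_t = \cup_i \D_t^i \,\,\text{for all $t \geq 0$} \big) \geq 1 - c \sum_{t \geq 0} \E_U \Phi(\D_t).
\]
\end{proposition}

Call a sequence $(U_r)$ in $\Tup$ {\em separating} if $U_r^0$ does not depend on $r$ and $\sep(U_r) \to \infty$.

\begin{proposition}[First moment bound]\label{moment}
If $(U_r)$ is separating, then $\sum_{t \geq 0} \E_{U_r} \Phi(\D_t) \to 0$ as $r \to \infty$.
\end{proposition}

\begin{proposition}[Cluster formation]\label{formation}
For every $C \subset_n \Z^d$, there is a separating sequence $(U_r)$ such that, for each $r$, CAT reaches $\cup_i U_r^i$ from $C$ with positive probability.
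\end{proposition}

\begin{proof}[Proof of Theorem~\ref{growth}]
By Propositions~\ref{moment} and \ref{formation}, there is a $U \in \Tup$ with disjoint clusters, whose union CAT can reach from $C$, and for which $c \sum_t \E_U \Phi(\D_t) \leq \frac12$. In particular, $\Phi(\D_t) \to 0$ a.s.\ under $\P_U$. Since $\diam(\D_t^0) \geq 1$, it follows that $\sep(\D_t) \to \infty$ a.s. By Proposition~\ref{coupling}, CAT from $\cup_i U^i$ satisfies $\diam(\C_t) \geq \sep(\D_t)$ for all $t$, with a probability of at least $\frac12$. The Markov property completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{coupling}}

The argument is a coupling form of the ratio estimate in \cite[Lemma 2.2]{calvert2023}. We run the chains together until we declare a failure, and independently afterward. Suppose that no failure has occurred before time $t$, so that $\C_t = \cup_i \D_t^i$. By a union bound over $t$, it suffices to couple the next step with a conditional failure probability of at most $c\,\Phi(\D_t)$. Write $s = \sep(\D_t)$ and $\Delta = \diam(\D_t^0) \geq 1$. If $s < 4m$, then $c\,\Phi(\D_t) \geq 1$, and we simply declare a failure.

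Assume that $s \geq 4m$. Under both dynamics, $x_1$ is uniform in $\C_t$, so we use the same site for both. Let $\D_t^i$ be the cluster that contains it, and let $V$ be the union of the others. Suppose that the chains have selected the same sites $x_1, \dots, x_l$, where $l < 2m$, and let $A$ be the resulting state of cluster $i$. The site $x_l$ and all sites of $A \cup \bdy A$ are within distance $m$ of $\D_t^i$, while the sites of $V \cup \bdy V$ are at a distance of at least $s-1 > m$ from it. The admissible sites of CAT therefore fall into two classes.
\begin{itemize}
\item The {\em near} sites are those of $A$ if $l<m$ and those of $\bdy A$ otherwise. They are exactly the admissible sites of CopyCAT. There is at least one, and each is within distance $\diam(\D_t^i) + 2m \leq 3m\Delta$ of $x_l$. (Sets in $\K$ have diameters of at most $m$.)
\item The {\em far} sites are those of $V$ if $l<m$ and those of $\bdy V$ otherwise. There are at most $2dn$, and each is at a distance of at least $s-1-m \geq s/2$ from $x_l$.
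\end{itemize}
Given that CAT selects a near site, its selection has the same law as that of CopyCAT. We let CopyCAT copy the selection in this case. Otherwise, CopyCAT makes its own, independent selection, and we declare a failure. Comparing the total weights of the two classes and summing over the substeps, we find that the step fails with a probability of at most
\[
2m \cdot \frac{2dn \, (s/2)^{-\beta}}{(3m\Delta)^{-\beta}} = c \, \Phi(\D_t).
\]
If it does not fail, then $\C_{t+1} = \cup_i \D_{t+1}^i$. \qed

\subsection{Proof of Proposition~\ref{moment}}

We apply dominated convergence to the sum over $t$. Write $U^0$ for the common value of $U_r^0$. For each fixed $t$, \eqref{linear} gives
\[
\E_{U_r} \Phi(\D_t) \leq \left( \frac{\diam(U^0) + mt}{\max\{\sep(U_r) - mt, 1\}} \right)^\beta \to 0 \quad \text{as $r \to \infty$}.
\]
It remains to find a summable bound that does not depend on $r$. By the definitions of $\Phi$ and $\phi$,
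\begin{equation}\label{pairs}
\Phi(\D_t) \leq \sum_{j=1}^k \diam(\D_t^0)^\beta \sum_{i<j} \, \sum_{x \in \D_t^i} \, \sum_{y \in \D_t^j} \phi(x,y).
\end{equation}
Condition on $J_0, \dots, J_{t-1}$, and let $N_t^j$ be the number of these indices that equal $j$. The clusters are then independent, and $\D_t^j$ has the law of CAT from $U_r^j$ after $N_t^j$ steps. In the $j$th term of \eqref{pairs}, average first over $\D_t^j$, with the other clusters held fixed. For each of the at most $n$ choices of $(i,x)$, the innermost sum has a mean of at most $g(N_t^j)$. Next, the factor $\diam(\D_t^0)^\beta$ has a mean of at most $M := \sup_{u \geq 0} \E_{U^0}[\diam(\C_u)^\beta]$, which is finite by Theorem~\ref{collapse}. Removing the conditioning, we obtain
\[
\E_{U_r} \Phi(\D_t) \leq nM \sum_{j=1}^k \E\, g(N_t^j).
\]
The right-hand side does not depend on $r$. It is summable in $t$ by Lemma~\ref{g sum} and \eqref{thinning}, with $\theta = (m+1)/n$. \qed

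\section{Cluster formation}\label{sec formation}

We use a simple case of the ``treadmilling'' move of \cite[Section 6]{calvert2023}. Let $L = \{0, e_1, \dots, me_1\}$. Suppose that $G$ consists of $m+1$ elements of a configuration, that $z \in G$, and that $z+e_1, \dots, z+me_1$ are vacant. By activating $G \setminus \{z\}$, one step of CAT can then replace $G$ with $z+L$.

\begin{proof}[Proof of Proposition~\ref{formation}]
List the elements of $C$ in nondecreasing order of first coordinate, and cut the list into consecutive groups $G^0, G^1, \dots, G^k$ with $n_0, m+1, \dots, m+1$ elements. Let $z_i$ be the last element of $G^i$ and let $a_i$ be its first coordinate. For integers $r \geq 2$, define
\[
U_r^0 = G^0 \quad \text{and} \quad U_r^i = z_i + irm\,e_1 + L \quad \text{for $1 \leq i \leq k$}.
\]
Since $a_0 \leq \cdots \leq a_k$, a comparison of first coordinates shows that $\sep(U_r) \geq (r-1)m$. Hence $(U_r)$ is separating.

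For $i = k, k-1, \dots, 1$ in turn, convert $G^i$ into $U_r^i$ by applying the preceding move with $z = z_i + jm\,e_1$ for $j = 0, 1, \dots, ir$. The sites to be filled have first coordinates in $(a_i, a_i + irm + m]$. They lie strictly to the right of $G^0, \dots, G^i$ and strictly to the left of $U_r^{i+1}, \dots, U_r^k$, so each is vacant when it is needed. This finite sequence of steps has positive probability and ends at $\cup_i U_r^i$.
\end{proof}

\end{document}
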